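\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bw}{\textsf{bw}}

\title{A Short Proof of the Forbidden Subtree Theorem for Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em bandwidth} $\bw(G)$ of a graph $G$ is the least $b$ for which the vertices of $G$ can be placed at distinct integers so that adjacent vertices are at most $b$ apart. Answering a question of Chung and Seymour [Discrete Mathematics, 1989], Chudnovsky, Lokshtanov and Nevo [arXiv, 2026] proved that a graph with no subtree of bandwidth at least $k$ has bandwidth at most $(10^{85} \cdot k^{28})^{4^k}$, and that the subtree or the layout can be found in time $2^{O(9^k)} \cdot n^{O(1)}$.

We give a short, self-contained proof of a stronger statement. Our algorithm runs in polynomial time, with $k$ part of the input, and finds a subtree of bandwidth at least $k$ or a layout of bandwidth at most $(10k)^{13k}$. The proof is by induction on the bandwidth of the subtree that we are looking for. It uses neither pathwidth, nor graph minors, nor any earlier algorithm for trees.
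\end{abstract}

\section{Introduction}

A {\em layout} of an $n$-vertex graph $G$ assigns distinct integers $f(v)$ to the vertices $v$ of $G$. Its {\em bandwidth} is the largest value of $|f(u)-f(v)|$ over the edges $uv$, and $\bw(G)$ is the smallest bandwidth of any layout of $G$.

Computing $\bw(G)$ is \textsf{NP}-hard~\cite{Pap76}, and so is approximating it within any constant factor, even on trees~\cite{DFU11}. An approximation ratio polylogarithmic in $n$ is achievable in polynomial time~\cite{DV01}. Saxe~\cite{Sax80} showed how to decide whether $\bw(G) \leq k$ in time $2^{O(k)}n^{k+1}$, and Dregi and Lokshtanov~\cite{DL14} showed that the exponent cannot be lowered to $o(k)$ under the Exponential Time Hypothesis. They also gave a polynomial time algorithm that finds a layout of bandwidth $k^{O(k)}$ for every {\em tree} of bandwidth at most $k$.

On the structural side, Chung and Seymour~\cite{CS89} asked whether large bandwidth is always witnessed by a subtree. Chudnovsky, Lokshtanov and Nevo~\cite[Theorem~1.1]{CLN26} recently showed that it is, and with the same proof obtained the first parameterized approximation algorithm for general graphs. In time $2^{O(9^k)} \cdot n^{O(1)}$ their algorithm finds a subtree of bandwidth at least $k$ or a layout of bandwidth at most $(10^{85} \cdot k^{28})^{4^k}$. We give a much shorter proof, which also improves both bounds.

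\begin{theorem}\label{thm:main}
There is an algorithm that, given a graph $G$ and a positive integer $k$, runs in time $n^{O(1)}$ and outputs either a subtree $T$ of $G$ with $\bw(T) \geq k$ or a layout of $G$ of bandwidth at most $(10k)^{13k}$.
\end{theorem}

Since $(10k)^{13} \leq 10^{85} \cdot k^{28}$ and $k \leq 4^k$, Theorem~\ref{thm:main} implies the main theorem of~\cite{CLN26}. It also extends the $k^{O(k)}$ guarantee of~\cite{DL14} from trees to all graphs.

\subsection{Proof Outline.}
We may assume that every ball of radius $r \geq 1$ has at most $2kr$ vertices, as otherwise a breadth first search tree has bandwidth at least $k$. Suppose that in every subgraph of $G$ we can find a subtree of bandwidth at least $j$ or a layout of bandwidth at most $b$. We show how to find in $G$ a subtree of bandwidth at least $j+1$ or a layout of bandwidth $k^{O(1)} \cdot b$. There are three steps.

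First we partition $G$ into connected parts, each containing a tree of bandwidth at least $j$. We do this so that deleting a few edges per part separates the parts and leaves a graph of bandwidth at most $b$.

The second step rests on the following observation. In a layout of bandwidth $j$, a subtree of bandwidth $j$ fills $j+1$ consecutive positions, and no edge can jump over these. Hence, unless we find a subtree of bandwidth at least $j+1$, the parts are arranged in a path or a cycle. More importantly, there are no shortcuts: the number of vertices in the parts between $u$ and $v$ is $O(k)$ times the distance from $u$ to $v$, if we ignore $O(k)$ parts at each end. So if we write the parts on the line one after the other, then we can assign to every vertex a target position, at most $O(k)$ parts away from its own, such that adjacent vertices have nearby targets.

Many vertices may share a target. In the third step we use the layout of each part to spread out its vertices, while keeping the endpoints of the deleted edges at their targets.

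\paragraph{Comparison with Earlier Work.}
Our proof owes its framework to~\cite{CLN26}. From there we take embeddings of low stretch and congestion, folding, the greedy packing of trees in small balls first (their Lemma~5.6), the arrangement of the parts in a path or a cycle (their Lemma~5.7), and the idea of prescribing the images of a few vertices (their Theorem~1.4).

The main difference is the induction parameter. The trees packed in~\cite{CLN26} have large {\em pathwidth}. This determines the order of the parts but does not exclude shortcuts. That proof therefore goes on to embed $G$ into an auxiliary caterpillar, to embed the caterpillar into a spanning tree of $G$, and to invoke the caterpillar algorithm of~\cite{DL14}. Packing trees of large {\em bandwidth} replaces all of this by Lemma~\ref{lem:targets}, and removes the need for the excluded forest theorem and for minor testing. It also means that we only embed into the line. There, prescribed values can be attained by an explicit formula (Lemma~\ref{lem:prescribed}), without the metric embedding theorem of Matou\v{s}ek used in~\cite{CLN26}.

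Several other ingredients have known origins. Subtrees that cannot be jumped over serve as the ``walls'' in the hardness proof of~\cite{DL14}, and similar reasoning underlies the lower bounds for Cantor combs~\cite{CS89,DL14}. Our counting arguments for balls are close to those of Campbell et al.~\cite{CDG23} and of~\cite[Lemmas~5.4 and~6.1]{CLN26}, and cutting along balls centered at a net is standard~\cite{GKL03}. The minimum of maxima in Lemma~\ref{lem:prescribed} comes from the lattice proof of the Stone--Weierstrass theorem~\cite{Sto48}, and the formula for the targets is that of McShane~\cite{McS34}. We prove everything that is needed for Theorem~\ref{thm:main}.

\paragraph{Overview of the Paper.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:prescribed} provides the tool for the third step. Sections~\ref{sec:heavy} and~\ref{sec:finding} carry out the second and the first step, respectively. The three are combined in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} has closing remarks.

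\section{Notation and Preliminary Observations}\label{sec:prelims}
Graphs are finite and simple, and subtrees need not be induced. We write $d(u,v)$ for the distance between $u$ and $v$, and $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. An edge is {\em incident} with a vertex set $X$ if it has at least one end in $X$, and {\em leaves} $X$ if it has exactly one. For a set $F$ of edges, $G-F$ is obtained from $G$ by deleting those of its edges that are in $F$. Polynomial time means polynomial in $n$ and $k$, with an absolute exponent.

\paragraph{Embeddings.}
An {\em embedding} of $G$ is any function $g : V(G) \rightarrow \mathbb{Z}$. Its {\em stretch} is the maximum of $|g(u)-g(v)|$ over all edges $uv$ (zero if there are none), and its {\em congestion} is the maximum number of vertices with the same value. Thus layouts are the embeddings of congestion $1$. We use three operations on embeddings of stretch at most $\sigma$ and congestion at most $c$.
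\begin{itemize}\setlength{\itemsep}{0pt}
\item {\em Folding.} For an integer $a$, the embedding $|g-a|$ has stretch at most $\sigma$ and congestion at most $2c$.
\item {\em Minima and maxima.} The pointwise minimum, or maximum, of $p$ such embeddings has stretch at most $\sigma$ and congestion at most $pc$.
\item {\em Sorting.} Numbering the vertices $1, \ldots, n$ in order of their values, with ties broken arbitrarily, gives a layout of bandwidth at most $(\sigma+1)c-1$. Indeed, any $\sigma+1$ consecutive values are taken by at most $(\sigma+1)c$ vertices.
\end{itemize}
In particular, sorting a layout does not increase its bandwidth. A layout of a graph restricts to each subgraph, and layouts of the components can be concatenated, in both cases with no increase in bandwidth.

\paragraph{Sparse Graphs.}
We call $G$ {\em $k$-sparse} if $|B_r(v)| \leq 2kr$ for every vertex $v$ and integer $r \geq 1$. A $k$-sparse graph has maximum degree less than $2k$, and all its subgraphs are $k$-sparse. The next lemma is the usual local density bound.

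\begin{lemma}\label{lem:sparse}
There is a polynomial time algorithm that, given a graph $G$ and a positive integer $k$, either concludes that $G$ is $k$-sparse or outputs a subtree of bandwidth at least $k$.
\end{lemma}

\begin{proof}
Check all balls of radius $r$ with $1 \leq r \leq n$. If $|B_r(v)| > 2kr$, output a breadth first search tree of this ball rooted at $v$. In any layout of the tree the first and last vertices are at least $2kr$ positions apart, and they are joined by a path with at most $2r$ edges.
\end{proof}

\section{Embeddings with Prescribed Values}\label{sec:prescribed}
Suppose that a graph of low bandwidth comes with an embedding $h$ of low stretch and arbitrary congestion. We show that the congestion can be made small without moving a given small set of vertices.

\begin{lemma}\label{lem:prescribed}
There is a polynomial time algorithm for the following task. The input is a graph $H$, a layout $f$ of $H$ of bandwidth at most $b$, a non-empty set $S \subseteq V(H)$, an interval $I$ with integer endpoints and length at least $|V(H)|$, a positive integer $L$, and an embedding $h$ of $H$ with values in $I$ and stretch at most $L$. The output is an embedding of $H$ with values in $I$ that agrees with $h$ on $S$, and has stretch at most $2Lb$ and congestion at most $12L|S|^2$.
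\end{lemma}

\begin{proof}
By translating and sorting we may assume that $I = [0,M]$ and that $f$ has values in $[1,M]$. For $y \in S$ let
$$\phi_y(v) = h(y) + 2L \cdot |f(v)-f(y)|.$$
This embedding has stretch at most $2Lb$, congestion at most $2$, and values in $[0,(2L+1)M]$.

Fix $y,z \in S$, possibly equal. Let $W$ be the set of vertices that can be reached from $y$ by a path all of whose vertices $w$ satisfy $\phi_y(w) < h(z)$. Note that $y \in W$ if $h(y) < h(z)$, and $W = \emptyset$ otherwise. We claim that $z \notin W$. A path from $y$ to $z$ with $\ell$ edges occupies $\ell+1$ positions in $f$, so it has a vertex $w$ with $|f(w)-f(y)| \geq \ell/2$. For this vertex $\phi_y(w) \geq h(y) + L\ell \geq h(z)$, which proves the claim. Now fold $\phi_y$ at the value $h(z)$, but only outside $W$:
$$g_{yz}(v) = \begin{cases} \phi_y(v) & \mbox{if } v \in W, \\ h(z) + |\phi_y(v) - h(z)| & \mbox{if } v \notin W. \end{cases}$$
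By the two facts just noted about $y$ and $z$,
\begin{equation}\label{eq:twoPoints}
g_{yz}(y) = h(y) \qquad \mbox{and} \qquad g_{yz}(z) \geq h(z).
\end{equation}
If $uv$ is an edge with $u \in W$ and $v \notin W$, then $\phi_y(v) \geq h(z)$, and so $g_{yz}$ equals $\phi_y$ at both $u$ and $v$. On every other edge the same formula applies at both ends. Hence $g_{yz}$ has stretch at most $2Lb$. Each value $g_{yz}(v)$ is non-negative and equals $\phi_y(v)$ or $2h(z)-\phi_y(v)$. Hence $g_{yz}$ has congestion at most $4$ and values in $[0,(2L+1)M]$.

Next let
$$g'(v) = \min_{y \in S} \, \max_{z \in S} \, g_{yz}(v).$$
This embedding has stretch at most $2Lb$ and congestion at most $4|S|^2$. For $v \in S$, it follows from~(\ref{eq:twoPoints}) that the inner maximum is at least $g_{yv}(v) \geq h(v)$ for every $y$, and equals $h(v)$ for $y = v$. Thus $g'$ agrees with $h$ on $S$.

We output $\pi \circ g'$, where $\pi(x)$ is the distance from $x$ to the nearest multiple of $2M$. The map $\pi$ has values in $I$, fixes $I$ pointwise, and does not increase distances. It is injective on every interval $[iM,(i+1)M]$ with $i \in \mathbb{Z}$, and $2L+1 \leq 3L$ such intervals cover the values of $g'$. So the congestion of $\pi \circ g'$ is at most $12L|S|^2$.
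\end{proof}

\section{Heavy Partitions}\label{sec:heavy}
Throughout this section $j$ and $k$ are integers with $1 \leq j \leq k$. The following observation is how we pass from trees of bandwidth $j$ to trees of bandwidth $j+1$.

\begin{lemma}\label{lem:ends}
Let $f$ be a layout of a tree $T$ of bandwidth at most $j$. Let $A$ be a subtree of $T$ such that $\bw(A) \geq j$ and $T - V(A)$ is connected. Then $A$ contains the first or the last vertex of $f$.
\end{lemma}

\begin{proof}
Since $\bw(A) \geq j$, in the order given by $f$ some edge of $A$ has at least $j-1$ vertices of $A$ strictly between its ends. These ends are at most $j$ positions apart, so $A$ fills $j+1$ consecutive positions. No edge of $T$ can jump over these positions. Therefore the connected graph $T-V(A)$ lies entirely on one side of them.
\end{proof}

A {\em $j$-heavy partition} of $G$ is a partition of $V(G)$ into {\em parts}, where each part $X$ is given together with a spanning tree $T_X$ of $G[X]$ such that $\bw(T_X) \geq j$. Two distinct parts are {\em adjacent} if some edge joins them.

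\begin{lemma}\label{lem:degree}
There is a polynomial time algorithm that, given a graph $G$ and a $j$-heavy partition in which some part is adjacent to three others, outputs a subtree of bandwidth at least $j+1$.
\end{lemma}

\begin{proof}
Let $X$ be adjacent to $X_1$, $X_2$ and $X_3$. Output the tree obtained by joining each $T_{X_i}$ to $T_X$ with one edge of $G$. If it had a layout of bandwidth at most $j$, then by Lemma~\ref{lem:ends} each of the three disjoint sets $X_i$ would contain the first or the last vertex, which is impossible.
\end{proof}

For a partition with parts $X_1, \ldots, X_m$ and any integer $t$ we define
$$x_t = \sum_{1 \leq i \leq \min(t,m)} |X_i| \qquad \mbox{and} \qquad I_t = [x_{t-4k},\, x_{t+4k}].$$
For $1 \leq t \leq m$ the interval $I_t$ contains $[x_{t-1},x_t]$, so its length is at least $|X_t|$. If $1 \leq t$ and $t+8k < t' \leq m$ then $x_{t+4k} < x_{t'-4k}$, so $I_t$ and $I_{t'}$ are disjoint. Hence every integer lies in at most $8k+1 \leq 9k$ of the intervals $I_1, \ldots, I_m$. The next lemma, which finds the target positions, is the heart of the proof.

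\begin{lemma}\label{lem:targets}
There is a polynomial time algorithm that, given a connected $k$-sparse graph $G$ and a $j$-heavy partition $X_1, \ldots, X_m$ in which only consecutive parts are adjacent, outputs either a subtree of bandwidth at least $j+1$, or an embedding $h$ of $G$ with stretch at most $3k$ such that $h(X_t) \subseteq I_t$ for every $1 \leq t \leq m$.
\end{lemma}

\begin{proof}
Define
$$h(v) = \min \{ x_{a+4k} + 3k \cdot d(u,v) ~:~ 1 \leq a \leq m,\ u \in X_a \}.$$
As a minimum of embeddings of stretch at most $3k$, $h$ has stretch at most $3k$. Taking $u = v$ shows that $h(v) \leq x_{t+4k}$ for $v \in X_t$. If also $h(v) \geq x_{t-4k}$ for all $t$ and all $v \in X_t$, we output $h$. Otherwise we find vertices $u \in X_a$ and $v \in X_t$ whose distance $\ell = d(u,v)$ satisfies
\begin{equation}\label{eq:shortcut}
x_{t-4k} - x_{a+4k} > 3k\ell.
\end{equation}
In particular $a+4k < t-4k$, and so $\ell \geq 1$. Let $Q$ be a shortest path from $u$ to $v$. It meets each of $X_a, \ldots, X_t$.

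Call a part {\em large} if it has more than $\ell$ vertices. Since parts are connected, a large part that meets $Q$ has at least $\ell+1$ vertices within distance $\ell$ of $Q$. These vertices lie in $B_{2\ell}(u)$, which has size at most $4k\ell$. So fewer than $4k$ of the parts $X_a, \ldots, X_t$ are large, and we can pick parts $X_p$ and $X_q$ that are not large, with $a \leq p < a+4k$ and $t-4k < q \leq t$.

Let $Y = X_{p+1} \cup \ldots \cup X_{q-1}$. By~(\ref{eq:shortcut}) we have $|Y| > 3k\ell$. As $G$ is connected, any two consecutive parts are adjacent, so $G[Y]$ is connected. Let $Q'$ be the subpath of $Q$ that ends at the first vertex of $Q$ in $X_q$ and starts at the last vertex in $X_p$ before it. The internal vertices of $Q'$ form a non-empty path in $G[Y]$. Extend this path to a spanning tree of $G[Y]$, and attach $T_{X_p}$ and $T_{X_q}$ by the first and last edges of $Q'$. We output the resulting tree $T$.

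Suppose that $T$ has a layout of bandwidth at most $j$. Both $T - X_p$ and $T - X_q$ are connected, so by Lemma~\ref{lem:ends} one of $X_p$, $X_q$ contains the first vertex of the layout and the other contains the last. These two vertices are joined by a path in $T_{X_p} \cup Q' \cup T_{X_q}$, which has at most $3\ell$ edges. Hence $|V(T)| - 1 \leq 3j\ell \leq 3k\ell < |Y|$, contradicting $|V(T)| \geq |Y|+2$. Thus $\bw(T) \geq j+1$.
\end{proof}

\section{Finding a Heavy Partition}\label{sec:finding}
We first show that a sparse graph can be cut, at every scale, into pieces with small boundary. In this section $\lambda = \lceil \log_2 n \rceil$.

\begin{lemma}\label{lem:cuts}
There is a polynomial time algorithm that, given a connected $k$-sparse graph $G$ on $n \geq 2$ vertices, outputs edge sets $F_0, \ldots, F_\lambda$ with $F_0 = E(G)$ and $F_\lambda = \emptyset$, such that for $1 \leq i \leq \lambda$ every component of $G - F_i$ is incident with at most $208k^3$ edges of $F_{i-1} \cup F_i$.
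\end{lemma}

\begin{proof}
Fix $1 \leq i \leq \lambda$ and set $r = 2^i$. Greedily pick a maximal set $Z$ of vertices at pairwise distance more than $r$. For $z \in Z$ the ball $B_{2r}(z)$ has at most $4kr$ vertices, so it spans at most $4k^2r$ edges. The sets of edges leaving $B_r(z), B_{r+1}(z), \ldots, B_{2r-1}(z)$ are $r$ disjoint sets of such edges. So one of these $r$ balls, call it $D_z$, is left by at most $4k^2$ edges. Let $F_i$ consist of all edges that leave some $D_z$. By the maximality of $Z$ the balls $D_z$ cover $V(G)$, so every component of $G-F_i$ lies inside one of them. For $i = \lambda$ we have $D_z = V(G)$, and so $F_\lambda = \emptyset$. We claim that
\begin{equation}\label{eq:localCut}
\mbox{\em every ball $B_{4r}(v)$ is incident with at most $104k^3$ edges of $F_i$.}
\end{equation}
This is clear if $|Z| = 1$. Otherwise the balls $B_{r/2}(z)$ for $z \in Z$ are disjoint, and each has more than $r/2$ vertices because $G$ is connected. If an edge leaving $D_z$ is incident with $B_{4r}(v)$, then $d(v,z) \leq 6r$, and so $B_{r/2}(z) \subseteq B_{13r/2}(v)$. The latter ball has at most $13kr$ vertices. Hence there are at most $26k$ such $z$, each contributing at most $4k^2$ edges. This proves~(\ref{eq:localCut}).

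A component of $G-F_i$ lies in a ball of radius $2^{i+1} = 4 \cdot 2^{i-1}$. For $i \geq 2$ the required bound follows from~(\ref{eq:localCut}) applied to $i-1$ and to $i$. For $i=1$ the component has at most $8k$ vertices, so it is incident with at most $16k^2$ edges in all.
\end{proof}

We can now state the induction hypothesis. With $k$ understood, a {\em $(j,b)$-solver} is an algorithm that, given a $k$-sparse graph, outputs a subtree of bandwidth at least $j$ or a layout of bandwidth at most $b$. Here $j$ and $b$ are positive integers. When both outputs are possible, the solver may return either.

\begin{lemma}\label{lem:partition}
There is an algorithm that, given a connected $k$-sparse graph $G$ on $n \geq 2$ vertices and access to a $(j,b)$-solver, outputs either a layout of $G$ of bandwidth at most $b$, or
\begin{enumerate}\setlength{\itemsep}{0pt}
\item a $j$-heavy partition of $G$,
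\item for each part $X$ a set $F_X$ of at most $208k^3$ edges, all incident with $X$, such that $F = \bigcup_X F_X$ contains every edge between distinct parts, and
\item a layout of $G-F$ of bandwidth at most $b$.
\end{enumerate}
It calls the solver on non-empty subgraphs of $G$ with at most $n\lambda$ vertices in total, and otherwise takes polynomial time.
\end{lemma}

\begin{proof}
Compute $F_0, \ldots, F_\lambda$ by Lemma~\ref{lem:cuts} and set $R_0 = V(G)$. In round $i = 1, \ldots, \lambda$, run the solver on every component of $G[R_{i-1}] - F_i$. The vertex sets of the components on which it returns a tree are the {\em cores} of round $i$. Remove them from $R_{i-1}$ to obtain $R_i$. The answers on the other components give a layout $f_i$ of $G[R_i]-F_i$ of bandwidth at most $b$. We also have such a layout $f_0$, because $G-F_0$ has no edges. Each round passes at most $n$ vertices to the solver.

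If there are no cores, then $f_\lambda$ is a layout of $G$ and we output it. Otherwise, since $G$ is connected, every component of $G[R_\lambda]$ has a neighbor in some core, and we assign it to one such core. A core together with the components assigned to it forms a part $X$. The graph $G[X]$ is connected and contains the tree returned by the solver, which we extend to a spanning tree $T_X$. This gives a $j$-heavy partition. If the core $C$ of $X$ is from round $i$, let $F_X$ be the set of edges of $F_{i-1} \cup F_i$ incident with $C$. As $C$ lies in a component of $G-F_i$, we have $|F_X| \leq 208k^3$.

We claim that every edge $uv$ that leaves a core is in $F$. Among the cores containing $u$ or $v$, let $C$ be one from the earliest round $i$. Then $u,v \in R_{i-1}$, and $uv$ leaves the component $C$ of $G[R_{i-1}]-F_i$. So $uv \in F_i$, and the claim follows.

An edge that leaves no core lies inside a core or inside a component of $G[R_\lambda]$. Hence $F$ contains every edge between distinct parts. Moreover, each component of $G-F$ lies inside $R_\lambda$ or inside a core, say of round $i$. In the first case we lay it out by $f_\lambda$. In the second case it is a subgraph of $G[R_{i-1}] - F_{i-1}$, and we lay it out by $f_{i-1}$. Concatenating gives the layout of $G-F$.
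\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{lemma}\label{lem:induction}
Let $1 \leq j < k$. Given a $(j,b)$-solver, there is a $(j+1,(10k)^{13}b)$-solver that calls it on non-empty subgraphs of the input with at most $n \lceil \log_2 n \rceil$ vertices in total, and otherwise takes polynomial time.
\end{lemma}

\begin{proof}
Let $G$ be $k$-sparse. We treat components separately, so assume that $G$ is connected and $n \geq 2$. Apply Lemma~\ref{lem:partition}. If it returns a layout of $G$ we are done. Otherwise we have a $j$-heavy partition, the sets $F_X$ with union $F$, and a layout of $G-F$ of bandwidth at most $b$.

By Lemma~\ref{lem:degree} we may assume that every part is adjacent to at most two others. Then the adjacency graph of the parts is a path or a cycle, and we number the parts $X_1, \ldots, X_m$ along it. For a path let $G' = G$. For a cycle obtain $G'$ from $G$ by deleting the edges between $X_1$ and $X_m$. Apply Lemma~\ref{lem:targets} to $G'$. If it returns a tree we are done, so suppose that it returns an embedding $h$ of $G'$.

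Let $S_t$ be the set of vertices of $X_t$ that are ends of edges in $F$; if there are none, let $S_t$ consist of one arbitrary vertex of $X_t$. An edge of $F$ incident with $X_t$ belongs to $F_{X_t}$, or to $F_X$ for one of the at most two parts $X$ adjacent to $X_t$. In the latter case it has only one end in $X_t$. Thus $|S_t| \leq 4 \cdot 208k^3 \leq s$, where $s = (10k)^3$.

For each $t$, apply Lemma~\ref{lem:prescribed} to the graph $G[X_t]-F$, the set $S_t$, the interval $I_t$ and $L = 3k$, using the restrictions of $h$ and of the layout of $G-F$. We get an embedding with values in $I_t$, stretch at most $6kb$ and congestion at most $36ks^2$. Together these embeddings define an embedding $g$ of $G'$. Every edge of $G'$ is either an edge of some $G[X_t]-F$ or is in $F$, and in the second case $g$ agrees with $h$ at both its ends. Hence $g$ has stretch at most $6kb$ on $G'$. Every integer lies in at most $9k$ of the intervals $I_t$, so $g$ has congestion at most $324k^2s^2$.

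One more fold takes care of the edges missing from $G'$. Let
$$g^*(v) = \min_{z \in S_1 \cup S_m} |g(v)-g(z)|.$$
Each missing edge is in $F$, so its ends are in $S_1 \cup S_m$, where $g^*$ is zero. Therefore $g^*$ is an embedding of $G$ with stretch at most $6kb$ and congestion at most $2s \cdot 2 \cdot 324k^2s^2 = 1296 \cdot 10^9k^{11}$. Sorting it gives a layout of $G$ of bandwidth at most
\[ (6kb+1) \cdot 1296 \cdot 10^9 k^{11} \leq 9072 \cdot 10^9 k^{12} b \leq (10k)^{13} b. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n \leq k^k$ then any numbering of the vertices by $1, \ldots, n$ is a suitable layout, so assume that $n > k^k$. By Lemma~\ref{lem:sparse} we may also assume that $G$ is $k$-sparse. There is a trivial $(1,1)$-solver: output an edge if there is one, and any layout otherwise. Applying Lemma~\ref{lem:induction} $k-1$ times gives a $(k,(10k)^{13(k-1)})$-solver, which we run on $G$.

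It remains to bound the running time. Let $\lambda = \lceil \log_2 n \rceil$. The inputs to the calls at depth $i$ of the recursion have at most $n\lambda^i$ vertices in total, so there are at most $kn\lambda^k$ calls. Since $\lambda/k \leq e^{\lambda/k}$, we have
$$\lambda^k \leq k^k e^{\lambda} \leq n \cdot 4^{\lambda} \leq 4n^3.$$
Each call takes time polynomial in $n$ and $k$, not counting the calls that it makes. As $k < n$, the total time is $n^{O(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that a graph with no subtree of bandwidth at least $k$ has bandwidth at most $(10k)^{13k}$, and that a subtree or a layout can be found in polynomial time.

The better bound carries over to the explicit list of obstructions in~\cite[Theorem~1.3]{CLN26}, to which we refer for the definitions. Dregi~\cite{Dre17} (see~\cite[Theorem~1.2]{CLN26}) proved that every tree of bandwidth at least $K = (5k)^{6k}+1$ has pathwidth at least $k+1$, or has local density at least $k+1$, or contains a skewed $(k+1)$-Cantor comb of depth $k+1$. By Theorem~\ref{thm:main}, every graph of bandwidth more than $(10K)^{13K}$ has a subtree of one of these three kinds. This threshold is double exponential, whereas the one in~\cite{CLN26} is triple exponential.

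Chudnovsky, Lokshtanov and Nevo ask for the best possible dependence on $k$ in their theorem. We have not tried to optimize the exponent $13$. Our argument loses a factor polynomial in $k$ in each of its $k-1$ steps, and we do not know whether the whole bound can be made polynomial.

\end{document}
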